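# Turán numbers of bipartite graphs with a well-separated feedback vertex set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yang proved that $\mathrm{ex}(n,H)=O(n^{1+1/k})$ if $H$ is bipartite, has girth $2k$, and becomes a forest after deleting one vertex. We prove the same bound when any number of vertices are deleted, provided that they lie on one side of the bipartition and are pairwise at distance at least $2k$. This distance is best possible. We deduce that girth $2k$ and feedback vertex number $s$ give $\mathrm{ex}(n,H)=O(n^{1+20\log_2(s+1)/k})$, which is optimal apart from the constant $20$. We also deduce that, for every bipartite graph with a cycle, the random deletion bound gives the excess of the Turán exponent over $1$ to within a factor of $12$. Finally, for girth $4$, $6$ and $8$ we extend the Liu–Yang theorem to all bipartite graphs of treewidth two.

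## 1. Introduction

A set $S\subseteq V(H)$ is a *feedback vertex set* if $H-S$ is a forest. We write $\mathrm{fvn}(H)$ for the least size of such a set. Logarithms are to base $2$.

### Previous results

Let $\theta_{k,t}$ consist of $t$ internally disjoint paths of length $k$ with common ends. Faudree and Simonovits [11] proved that $\mathrm{ex}(n,\theta_{k,t})=O(n^{1+1/k})$, and Conlon [3] showed that this is tight for large $t$. Liu and Yang [16, Theorem 1.1] extended the upper bound as follows.

**Theorem (Liu–Yang).** *If $H$ is connected and bipartite, has girth $2k$, and $\mathrm{fvn}(H)=1$, then $\mathrm{ex}(n,H)=O(n^{1+1/k})$.*

As they point out, this fails when $\mathrm{fvn}(H)=2$. They ask which properties beyond girth govern the exponent.

A graph with $\mathrm{fvn}(H)\le s$ is $(s+1)$-degenerate. If it is bipartite, a theorem of Alon, Krivelevich and Sudakov [1] therefore gives $\mathrm{ex}(n,H)=O(n^{2-1/(4s+4)})$. For $s\ge2$, I know of no earlier bound whose exponent tends to $1$ as the girth grows. Such bounds are known for long subdivisions [4, 12, 14], in which all vertices of degree at least three are far apart. Further bounds come from gluing graphs at a vertex [8], and from subdividing a graph and adding two hubs [6].

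### New results

Our main theorem allows a feedback vertex set of any size.

**Theorem 1.** *Let $k\ge2$ and $s\ge1$. Let $H$ be a bipartite graph with $h$ vertices and girth at least $2k$. Suppose that $H$ has a feedback vertex set $S$ of size $s$, contained in one side of the bipartition, whose vertices are pairwise at distance at least $2k$. Then*
$$\mathrm{ex}(n,H)\le C_{k,s}\,h^{1-1/k}\,n^{1+1/k},$$
*where $C_{k,s}$ depends only on $k$ and $s$.*

The case $s=1$ contains the Liu–Yang theorem and adds the dependence on $h$. The general case leads to bounds that need no hypothesis on distances or sides.

**Theorem 2.** *Let $s\ge1$, $k\ge2$ and $\lambda=\min\{1,\log(s+1)/k\}$. Every bipartite graph $H$ with girth at least $2k$ and $\mathrm{fvn}(H)\le s$ satisfies*
$$\mathrm{ex}(n,H)=O(n^{1+20\lambda}).$$
*Some such $H$ satisfies $\mathrm{ex}(n,H)=\Omega(n^{1+\lambda/24})$.*

A *thread* in a graph $J$ is a path whose interior vertices have degree two in $J$. A graph is *$p$-path-degenerate* (see [17]) if each nonempty subgraph has a vertex of degree at most one or a thread of length $p$. For a graph $H$ with a cycle, put
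$$\beta(H)=\max_J\frac{e(J)-v(J)+1}{e(J)-1},$$
where $J$ ranges over the subgraphs that contain a cycle. The classical random deletion argument gives
$$\mathrm{ex}(n,H)=\Omega\bigl(n^{1+\beta(H)}\bigr).\tag{1}$$

**Theorem 3.** *Let $H$ be a bipartite graph that contains a cycle, and let $g$ be its girth.*

- (a) *If $H$ is $p$-path-degenerate, then $\mathrm{ex}(n,H)=O(n^{1+1/\lceil p/4\rceil})$.*
- (b) *$\mathrm{ex}(n,H)=O(n^{1+12\beta(H)})$.*
- (c) *If $D\ge2$ and every simple minor of $H$ has minimum degree at most $D$, then $\mathrm{ex}(n,H)=O(n^{1+40(\log D)/g})$.*
- (d) *If $H$ is planar, then $\mathrm{ex}(n,H)=O(n^{1+20/g})$.*

The theorem of [1] determines the distance of the Turán exponent from $2$ up to a constant factor. Part (b) and (1) do the same for its distance from $1$.

Our last result extends the Liu–Yang theorem in a second direction. Let $\mathrm{ex}^*(n,H)$ be the largest number of edges in a properly edge-coloured $n$-vertex graph with no copy of $H$ whose edges have distinct colours. Thus $\mathrm{ex}^*(n,H)\ge\mathrm{ex}(n,H)$. Note that $\mathrm{fvn}(H)\le1$ implies that $H$ has treewidth at most two.

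**Theorem 4.** *Let $k\in\{2,3,4\}$. If $H$ is bipartite, with girth at least $2k$ and treewidth at most two, then $\mathrm{ex}^*(n,H)=O(n^{1+1/k})$.*

The proof also gives this rainbow bound for every $k$ when $\mathrm{fvn}(H)=1$. I claim no novelty for that case: [16] is also listed under the title *Rainbow Turán numbers of graphs with feedback vertex number one*, a version I have not seen.

### Sharpness

The exponent in Theorem 1 is attained by $\theta_{k,t}$ for large $t$ [3]. For odd $k$ the factor $h^{1-1/k}$ is also optimal, because Bukh and Tait [2] showed that $\mathrm{ex}(n,\theta_{k,t})=\Omega_k(t^{1-1/k}n^{1+1/k})$ for odd $k$ and large $t$.

The distance $2k$ cannot be lowered to $2k-2$, the next possible value. To see this, replace each edge of $K_{t,t}$ by a path of length $k-1$. The resulting graph has girth $4k-4\ge2k$. One side of $K_{t,t}$ is a feedback vertex set with pairwise distances $2k-2$. But $\beta\ge(t-1)^2/((k-1)t^2)$, which exceeds $1/k$ for large $t$.

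### Sources of the ideas

The classification of paths in Section 3 comes from Conlon, Janzer and Lee [4], as does the choice of several roots inside one neighbourhood; see also [6]. Pruning a family of paths from a single root is the method of [2, 16].

There are two new steps. First, we prune many rooted families simultaneously so that they keep a common set of endpoints. Second, we show that every sufficiently sparse bipartite graph has a well-separated feedback vertex set.

Section 5 uses Janzer's closed-walk method [13], with degree weights as in [15].

## 2. An embedding lemma

An *$(\ell,s,h)$-system* in a graph consists of distinct vertices $x_1,\dots,x_s$, a nonempty vertex set $Z$, and vertex sets $L_{i,j}$ for $1\le i\le s$ and $0\le j\le\ell$. These sets need not be disjoint. We require $L_{i,0}=\{x_i\}$ and $L_{i,\ell}=Z$ for every $i$, together with two conditions.

- **(S1)** For $j<\ell$, each vertex of $L_{i,j}$ has more than $h$ neighbours in $L_{i,j+1}$.
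- **(S2)** For each $i$, each $z\in Z$ and each set $F$ of at most $h$ vertices, there is a path $x_i=v_0,v_1,\dots,v_\ell=z$ with $v_j\in L_{i,j}$ whose interior avoids $F$.

**Lemma 5.** *Let $H$ be as in Theorem 1 and let $2\le\ell\le k$. Every graph, finite or infinite, with an $(\ell,s,h)$-system contains $H$.*

*Proof.* Write $S=\{u_1,\dots,u_s\}$, and let $A$ be the side of the bipartition containing $S$. Let $B_i$ be the ball of radius $\ell-1$ about $u_i$. By the girth assumption, $B_i$ induces a tree, which we root at $u_i$. By the distance assumption, the balls are disjoint and no edge joins two of them.

Give each vertex $v$ a height $f(v)$ and a target set $T(v)$.

- If $v\in B_i$, put $f(v)=\mathrm{dist}(u_i,v)$ and $T(v)=L_{i,f(v)}$.
- If $v$ lies in no ball, let $f(v)\in\{\ell-1,\ell\}$ be even when $v\in A$ and odd otherwise. Put $T(v)=L_{1,f(v)}$.

Every edge either joins a parent to a child inside a ball, or joins a vertex of height $\ell-1$ to one of height $\ell$. Every vertex of height $\ell$ has target $Z$.

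We grow a set $U\supseteq S$ and an embedding $\varphi$ of $H[U]$ with $\varphi(v)\in T(v)$. We maintain two properties:

1. $U$ meets each component of $H-S$ in a connected or empty set.
2. If $v\in U\cap B_i$, then the whole path in $B_i$ from $v$ to $u_i$ lies in $U$.

Start with $U=S$ and $\varphi(u_i)=x_i$. At each step, take a component $Y$ of $H-S$ that is not contained in $U$.

If $Y$ meets $U$, choose an edge $wv$ of $Y$ with $w\in U$ and $v\notin U$. If $Y$ misses $U$, choose an edge $wv$ with $w\in S$ and $v\in Y$. If no such edge exists, then $Y$ meets no ball. In that event we map any $v\in Y$ to an unused vertex of $T(v)$, which exists by (S1), and the step is complete. Otherwise there are two cases.

*Case 1: $f(v)=f(w)+1$.* We claim that $w$ is the only neighbour of $v$ in $U$. If $w\in S$, then $Y$ misses $U$, and $v$ has only one neighbour in $S$. If $w\notin S$, then $f(v)\ge2$, so $v$ has no neighbour in $S$; and it has only one in $U\cap Y$, by property 1 and because $Y$ is a tree.

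By (S1), we can map $v$ to an unused neighbour of $\varphi(w)$ in $T(v)$. If $v$ lies in a ball, then $w$ is its parent. Both properties are therefore preserved.

*Case 2: $f(v)=f(w)-1$.* Here $w\in Y$. By property 2, $v$ is not the parent of $w$ in a ball. Hence $f(w)=\ell$ and $\varphi(w)\in Z$.

If $v\in B_i$, let $P$ be the path in $B_i$ from $v$ to $u_i$, with $u_i$ removed. If $v$ lies in no ball, let $P=\{v\}$. Deleting the edge $wv$ splits the tree $Y$ into two parts. The part containing $w$ contains $U\cap Y$, and the part containing $v$ contains $P$. So $P$ misses $U$. The only edges from $P$ to $U$ are $vw$ and, if $v\in B_i$, the last edge of the path to $u_i$.

If $v\in B_i$, apply (S2) with $z=\varphi(w)$ and $F=\varphi(U)$, and map $P$ onto the interior of the resulting path. Otherwise apply (S2) in the same way with $i=1$, and map $v$ to the last interior vertex. Both properties are again preserved.

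Each step enlarges $U$, so eventually all of $H$ is embedded. ∎

## 3. Proof of Theorem 1

**Proposition 6.** *For $k\ge2$, $s\ge1$ and $R\ge1$ there is a constant $C=C(k,s,R)$ such that the following holds for every $h\ge1$. Let $G$ have $n$ vertices and all degrees in $[\Delta/R,\Delta]$, where $\Delta\ge Ch^{1-1/k}n^{1/k}$. Then $G$ has an $(\ell,s,h)$-system for some $2\le\ell\le k$.*

*Proof.* Put
$$c=\frac1{2k^2(2R)^k},\qquad \eta=\Bigl(\frac c4\Bigr)^{s+1},\qquad K=\frac{4ksh}{\eta}.$$
We have $\Delta\ge C$ and $\Delta^k\ge C^kh^{k-1}n$. So we can choose $C$, independently of $h$ and $n$, such that
$$\Delta\ge\max\{2kR,\,4s/c\}\qquad\text{and}\qquad nK^{k-1}\le\tfrac12\Bigl(\frac{\Delta}{2R}\Bigr)^k.\tag{2}$$
In this proof a path is an ordered sequence of distinct vertices, with positions numbered from $0$.

**Step 1: many critical paths.** Every path of length one is *light*. A path of length $j\ge2$ is *admissible* if all its proper subpaths of positive length are light. An admissible path of length $j$ is *light* if at most $K^{j-1}$ admissible paths of length $j$ have the same first and last vertices. Otherwise it is *critical*. These definitions give two facts.

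- **(P1)** There are at most $K^{j-1}$ light paths of length $j$ from one given vertex to another.
- **(P2)** If there is a critical path of length $\ell$ from $x$ to $z$, then there are more than $K^{\ell-1}$ of them. Any one vertex is interior to at most $(\ell-1)K^{\ell-2}$ of these.

For the last claim, split the path at the given vertex and apply (P1) to both parts.

The graph has at least $n(\Delta/2R)^k$ paths of length $k$. At most $n^2K^{k-1}$ of them are light. By (2), at least $k^2cn\Delta^k$ are not light.

In each of these, a shortest non-light subpath of positive length is critical. A path of length $\ell$ lies in at most $k\Delta^{k-\ell}$ paths of length $k$. Hence, for some $2\le\ell\le k$, there are at least $cn\Delta^\ell$ critical paths of length $\ell$. Fix this $\ell$.

**Step 2: choosing the roots.** For a path $Q$ of length $\ell-1$, let $a(Q)$ be the number of vertices $x$ such that $xQ$ is a critical path. There are at most $n\Delta^{\ell-1}$ paths $Q$, each has $a(Q)\le\Delta$, and $\sum_Q a(Q)\ge cn\Delta^\ell$. So at least $(c/2)n\Delta^{\ell-1}$ of them have $a(Q)\ge c\Delta/2$.

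For each such $Q$, by (2), there are at least $(c\Delta/4)^s$ tuples $(x_1,\dots,x_s)$ of distinct vertices with every $x_iQ$ critical. These vertices are neighbours of the first vertex $o$ of $Q$. There are at most $n\Delta^s$ possibilities for $(o,x_1,\dots,x_s)$.

We can therefore fix $o$ and distinct $x_1,\dots,x_s$ such that at least $\eta\Delta^{\ell-1}$ paths $Q$ starting at $o$ make every $x_iQ$ critical. These paths $Q$ are light. By (P1), the set $Z_0$ of their last vertices satisfies
$$|Z_0|\ge\frac{\eta\Delta^{\ell-1}}{K^{\ell-2}}.\tag{3}$$

**Step 3: simultaneous pruning.** Initially let $Z=Z_0$, and let $\mathcal P_i$ be the family of all critical paths of length $\ell$ from $x_i$ to $Z_0$. By (P2), each $z\in Z_0$ ends more than $K^{\ell-1}$ paths of each family. Apply the following operations, in any order, until neither is possible.

- **(A)** Suppose that, for some $i$, some $0\le j<\ell$ and some vertex $v$, the paths of $\mathcal P_i$ with $v$ in position $j$ use between $1$ and $h$ different vertices in position $j+1$. Delete all these paths from $\mathcal P_i$.
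- **(B)** Suppose that some $z\in Z$ ends at most $K^{\ell-1}/2$ paths of some $\mathcal P_i$. Remove $z$ from $Z$, and delete the paths ending at $z$ from all $s$ families.

Operation (A) is applied at most once for each triple $(i,j,v)$. It then deletes at most $W_{i,j}(v)\,h\,\Delta^{\ell-j-1}$ paths, where $W_{i,j}(v)$ counts the walks of length $j$ from $x_i$ to $v$. Since $\sum_vW_{i,j}(v)\le\Delta^j$, operation (A) deletes at most $ksh\Delta^{\ell-1}$ paths in total.

Applying (B) to one vertex does not affect paths ending at another. So when $z$ is removed, at least $K^{\ell-1}/2$ paths ending at $z$ have already been deleted by (A). By (3), the number of removed vertices is at most
$$\frac{2ksh\Delta^{\ell-1}}{K^{\ell-1}}=\frac{\eta\Delta^{\ell-1}}{2K^{\ell-2}}\le\frac{|Z_0|}2.$$
Thus the final set $Z$ is nonempty.

Let $L_{i,j}$ be the set of vertices in position $j$ of the surviving paths of $\mathcal P_i$. Since (B) no longer applies, each $z\in Z$ ends more than $K^{\ell-1}/2$ paths of every family. In particular $L_{i,0}=\{x_i\}$ and $L_{i,\ell}=Z$.

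Condition (S1) holds because (A) no longer applies. By (P2), a set of at most $h$ vertices meets the interiors of at most $hkK^{\ell-2}\le K^{\ell-1}/2$ of the paths from $x_i$ to $z$. This gives (S2). ∎

*Proof of Theorem 1.* We use the Erdős–Simonovits regularisation lemma in the form of [5, Lemma 2.3]. For $0<\alpha<1$ there are $n_0$ and $R$, depending only on $\alpha$, with the following property. If $n\ge n_0$ and $b\ge1$, then every $n$-vertex graph with at least $bn^{1+\alpha}$ edges has a nonempty subgraph with $m$ vertices and at least $(b/10)m^{1+\alpha}$ edges, whose maximum degree is at most $R$ times its minimum degree.

Take $\alpha=1/k$ and $b=C_{k,s}h^{1-1/k}$. The subgraph has maximum degree at least $(b/5)m^{1/k}$. If $C_{k,s}\ge5C(k,s,R)$, then Proposition 6 and Lemma 5 give a copy of $H$. Taking also $C_{k,s}\ge n_0$ covers the case $n<n_0$. ∎

## 4. Proofs of Theorems 2 and 3

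**Lemma 7.** *Let $k\ge2$, and let $H$ be a $(4k-3)$-path-degenerate bipartite graph with one side $A$. Then $H$ has girth at least $2k$. Moreover, it has a feedback vertex set $S\subseteq A$ whose vertices are pairwise at distance at least $2k$.*

*Proof.* Put $p=4k-3$, so that $p\ge2k$. Every cycle, viewed as a subgraph, must contain a path of length $p$. This gives the girth bound.

We construct $S$ by induction on the number of vertices. If $v$ has degree at most one, the set for $H-v$ also works for $H$.

Otherwise take a thread $w_0\dots w_p$. Delete its interior to obtain $H'$, and let $S'$ be the set for $H'$. A path between two vertices of $S'$ either lies in $H'$ or contains the whole thread. So the vertices of $S'$ remain pairwise at distance at least $2k$ in $H$. Every cycle not in $H'$ also contains the whole thread.

If $w_0$ or $w_p$ is in $S'$, take $S=S'$. If not, add to $S'$ whichever of $w_{2k-2},w_{2k-1}$ lies in $A$. A path from this vertex to $S'$ takes at least $2k-2$ steps to reach an end of the thread, and then at least one more. Its length is even, so it is at least $2k$. ∎

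*Proof of Theorem 3.* For (a), put $k=\lceil p/4\rceil$, so that $4k-3\le p$. The case $k=1$ is trivial. For $k\ge2$, apply Lemma 7 and Theorem 1.

For the other parts, let $r$ be the largest integer such that $H$ is $(4r-3)$-path-degenerate. Every graph is $1$-path-degenerate, and $H$ has a cycle, so $1\le r<\infty$. By (a),
$$\mathrm{ex}(n,H)=O(n^{1+1/r}).$$

By the maximality of $r$, some connected subgraph $J$ has minimum degree at least two and no thread of length $4r+1$. If $J$ is a cycle, then its length is even and hence at most $4r$. In that case $g\le4r$ and $\beta(H)\ge1/(4r)$, which gives (b), (c) and (d).

Otherwise $J$ is a subdivision of a multigraph $M$ of minimum degree at least three. Each edge of $M$ corresponds to at most $4r$ edges of $J$. For loops, this again uses that cycles of $J$ are even.

For (b), note that
$$e(J)-v(J)=e(M)-v(M)\ge\frac{e(M)}3\ge\frac{e(J)}{12r}.$$
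Hence $1/r\le12\beta(H)$.

For (c), we use a lemma of Mader (see [7, Section 7.2]): a graph of minimum degree at least $3$ and girth at least $8q+3$ has a simple minor of minimum degree at least $3\cdot2^q$. Take $q=\lfloor\log D\rfloor$, so that $3\cdot2^q>D$. Since $M$ is a minor of $H$, it has a cycle of length at most $8q+2\le10\log D$. Here loops and pairs of parallel edges count as cycles. Thus $g\le40r\log D$, as required.

For (d), Euler's formula gives a cycle of length at most five in $M$. Thus $g\le20r$. ∎

*Proof of Theorem 2.* Every minor of $H$ has feedback vertex number at most $s$. So every simple minor has minimum degree at most $s+1$. The upper bound follows from Theorem 3(c), and is trivial if $H$ is a forest or $\lambda=1$.

For the lower bound we use (1). If $s\le15$, take $H=C_{2k}$, for which $\beta(H)>1/(2k)\ge\lambda/8$.

If $s\ge16$, put $q=\lfloor\log s\rfloor-1$. Then $q\ge3$ and $q\ge\frac12\log(s+1)$. By Erdős and Sachs [10], there is a cubic graph of girth at least $q$ with at most $2^{q+1}\le s$ vertices. Replace each edge by a path of length $2\lceil k/q\rceil$. The resulting graph $H$ is bipartite, has girth at least $2k$, and has $\mathrm{fvn}(H)\le s$. Moreover,
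$$\beta(H)\ge\frac1{6\lceil k/q\rceil}\ge\frac1{12}\min\{1,q/k\}\ge\frac{\lambda}{24}.\qquad∎$$

## 5. Proof of Theorem 4

Fix $k\ge2$. A *complex* is a finite graph with distinguished $2k$-cycles, called *cells*, built as follows. Start with a single cell. In each step, choose a cell and two opposite vertices on it, and join them by a new path of length $k$. The two cycles formed by this path and the halves of the chosen cell become additional cells.

**Lemma 8.** *Every complex $X$ satisfies $\mathrm{ex}^*(n,X)=O(n^{1+1/k})$.*

*Proof.* A properly coloured $n$-vertex graph with at least $2dn$ edges has a bipartite subgraph $G$ of minimum degree at least $d$. Put $\varepsilon=n^{1/k}/d$. We show that $G$ has a rainbow copy of $X$ when $\varepsilon$ is small enough in terms of $X$.

Let $M_{uv}=(\deg u\,\deg v)^{-1/2}$ for edges $uv$ of $G$, and $M_{uv}=0$ otherwise. The *weight* of a walk is the product of these entries along it. Let $\mu$ be the probability distribution on closed walks of length $2k$ that is proportional to weight. It is invariant under rotations and reflections.

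The matrix $M$ has eigenvalue $1$, so $\operatorname{tr}M^{2k}\ge1$. Hölder's inequality then gives
$$\operatorname{tr}M^{2k-2}\le n^{1/k}(\operatorname{tr}M^{2k})^{1-1/k}\le n^{1/k}\operatorname{tr}M^{2k}.\tag{4}$$
Also $(M^2)_{vv}\le1/d$ for every $v$.

*Claim.* Under $\mu$, two given distinct vertex positions carry the same vertex with probability at most $\varepsilon$. Two given distinct edge positions carry the same colour with probability at most $\varepsilon$.

Since $G$ is bipartite, equal vertices must be $2j$ steps apart for some $1\le j\le k-1$. By the spectral theorem, $j\mapsto(M^{2j})_{vv}$ is log-convex. The total weight of the walks in question is therefore
$$\sum_v(M^{2j})_{vv}(M^{2k-2j})_{vv}\le\sum_v(M^2)_{vv}(M^{2k-2})_{vv}\le d^{-1}\operatorname{tr}M^{2k-2}.$$

For colours, let $M_c$ be the part of $M$ supported on edges of colour $c$. The total weight is $\sum_c\operatorname{tr}(M_cM^aM_cM^b)$ for some $a,b\ge0$ with $a+b=2k-2$. Write $M_c=(m_{ij})$ in an orthonormal eigenbasis of $M$, with eigenvalues $\lambda_i$. The weighted AM–GM inequality and the symmetry of $(m_{ij})$ give
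$$\operatorname{tr}(M_cM^aM_cM^b)=\sum_{i,j}m_{ij}^2\lambda_i^a\lambda_j^b\le\sum_{i,j}m_{ij}^2\lambda_i^{2k-2}=\operatorname{tr}(M_c^2M^{2k-2}).$$
Each colour class is a matching. So, in the vertex basis, $\sum_cM_c^2$ is diagonal with entries at most $1/d$. The total weight is again at most $d^{-1}\operatorname{tr}M^{2k-2}$. Now (4) proves the claim.

We build a random homomorphism from $X$ to $G$. Map the first cell according to $\mu$. Map each new path to a walk of length $k$ between the images of its ends. Choose this walk with probability proportional to weight, and conditionally independently of earlier choices.

Under $\mu$, the two halves of a closed walk are independent given their ends, and each has exactly this distribution. By induction, the image of every cell has distribution $\mu$.

Consider an interior vertex or an edge of a new path. Let $\pi$ be the distribution of its image or colour, given the images of the ends of the path. Applying the claim to this position and its mirror position on the other half of a cell gives $\mathbb E\sum_y\pi(y)^2\le\varepsilon$. So the probability of a clash with any given older vertex or edge is at most $\mathbb E\max_y\pi(y)\le\sqrt\varepsilon$.

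Each clash within the new path, or within the first cell, has probability at most $\varepsilon$ by the claim. For small $\varepsilon$, a union bound gives a rainbow copy of $X$. ∎

Let $\Gamma$ be the union of an increasing sequence of complexes in which every step that becomes available is performed infinitely often. By Lemma 8, it suffices to embed $H$ in $\Gamma$.

An *arc* is a subpath of a cell with length between $1$ and $k$. Every edge is an arc, and every vertex has infinite degree. We use the following fact.

**(R)** Every arc lies in a cell whose remaining vertices avoid any prescribed finite set.

Indeed, the complementary path in a cell has length at least $k$. Replace its subpaths of length $k$, one after another, by new paths.

For any $k$, fix a vertex $x_1$ and let $L_{1,j}$ be the set of far ends of arcs of length $j$ from $x_1$. By (R) and the definition of $\Gamma$, this gives a $(k,1,h)$-system for every $h$. Lemmas 5 and 8 then give the rainbow bound for $\mathrm{fvn}(H)=1$ mentioned in the introduction. From now on, $k\le4$.

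**Lemma 9.** *Let $Q$ be an arc of length $y$ from $a$ to $b$, and let $F$ be a finite vertex set. Suppose that $z_1,z_2\in\{1,\dots,k\}$ and that $y+z_1+z_2$ is even and at least $2k$. Then there are a vertex $c$ and arcs from $a$ to $c$ and from $c$ to $b$, of lengths $z_1$ and $z_2$, whose union is a path with interior outside $F$.*

*Proof.* By (R), take a cell $v_0\dots v_{2k-1}$ with $a=v_0$, $b=v_y$ and $Q=v_0\dots v_y$, whose other vertices avoid $F$. All new paths below have interiors avoiding $F$ and everything already chosen.

If $y+z_1+z_2=2k$, use the rest of this cell. Otherwise the sum is at least $2k+2$. This exceeds $3(k-1)$ because $k\le4$, so one of the three lengths equals $k$.

Suppose that $y=k$. Replacing $Q$ by a new path, we may assume that its interior also avoids $F$. Write $z_1+z_2=k+2r$, so that $1\le r\le\min\{z_1,z_2\}/2$. Take a new path $P$ of length $k$ from $v_r$ to $v_{k+r}$. Then
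$$v_0\dots v_r\;P\;v_{k+r}v_{k+r-1}\dots v_k$$
is a path of length $z_1+z_2$. Its vertex $c$ at distance $z_1$ along it from $a$ lies on $P$. Each of the two resulting subpaths lies in one of the two cells created with $P$, so both are arcs.

Otherwise we may assume by symmetry that $z_1=k$. Write $y+z_2=k+2r$, so that $1\le r\le y/2$. Take a new path $P$ of length $k$ from $v_r$ to $v_{k+r}$. Let $c$ be its vertex $r$ steps from $v_{k+r}$.

The path $v_y\dots v_{k+r}$, continued along $P$ to $c$, is an arc of length $z_2$ in one of the new cells. In the other new cell, $a$ and $c$ are opposite, since they are $r+(k-r)$ steps apart. Join them by a further new path of length $k$. ∎

A *network* is a graph with two terminals, built from single edges by series and parallel composition.

**Lemma 10.** *Let $N$ be a bipartite network of girth at least $2k$ whose terminals are at distance $x$. Let $Q$ be an arc of length $y$, and let $F$ be a finite vertex set. In each of the following cases, $N$ embeds in $\Gamma$ with its terminals at the ends of $Q$, in either prescribed order.*

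- (i) *If $x=y$, the embedding can be chosen so that every vertex goes into $Q$ or outside $F$.*
- (ii) *If $x+y$ is even and at least $2k$, it can be chosen so that every non-terminal vertex goes outside $F$.*

*Proof.* We use induction on the construction of $N$. Before each use of the induction hypothesis, we add to $F$ all vertices of the arcs and images already chosen. For a single edge, (i) is trivial and the hypothesis of (ii) cannot hold. Otherwise $N$ is composed of networks $N_1,N_2$ with terminal distances $x_1\le x_2$.

*Parallel composition.* Here $x=x_1$. Also $x_1+x_2$ is the length of a cycle, so it is even and at least $2k$. For (i), apply (i) to $N_1$ and then (ii) to $N_2$. For (ii), apply (ii) to both.

*Series composition.* Here $x=x_1+x_2$. For (i), split $Q$ into arcs of lengths $x_1$ and $x_2$, and apply (i) twice.

For (ii), suppose first that $y+x_1\le k$. By (R), extend $Q$ by $x_1$ new vertices at the end assigned to the terminal in $N_1$. Embed $N_1$ along the extension by (i). Then embed $N_2$ by (ii), using the extended arc.

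Now suppose that $y+x_1>k$. Put $z_i=x_i$ if $x_i\le k$. Otherwise let $z_i\in\{k-1,k\}$ have the same parity as $x_i$. The sum $y+z_1+z_2$ is even, and we check that it is at least $2k$.

- If neither length changed, the sum is $x+y\ge2k$.
- If only $x_2$ changed, the sum is at least $(k+1)+(k-1)$.
- If both changed, the sum is at least $2k-1$, and so at least $2k$ by parity.

Take the two arcs given by Lemma 9. Embed $N_i$ using the arc of length $z_i$, by (i) if $x_i\le k$ and by (ii) otherwise. In the latter case $x_i+z_i$ is even and at least $2k$, as required. ∎

*Proof of Theorem 4.* In a graph of treewidth at most two, each block with an edge is a network, and the ends of any of its edges can serve as terminals [9].

Embed $H$ in $\Gamma$ block by block, in an order in which each block meets the earlier ones in at most one vertex. For the next block, choose an edge, containing the shared vertex if there is one. Map it to an edge of $\Gamma$, using unused vertices for the ends not yet embedded. Extend the map to the whole block by Lemma 10(i), avoiding all earlier images. Isolated vertices go to arbitrary unused vertices.

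Thus $H$ lies in a complex, and Lemma 8 completes the proof. ∎

## 6. What remains open

I do not know whether Theorem 1 holds when $S$ meets both sides of the bipartition, or whether Theorem 4 holds for $k\ge5$. The numerical constants in Theorems 2 and 3 are not claimed to be optimal. In particular, for fixed $s\ge2$ we determine the order of the worst-case exponent's excess over $1$, but not its exact value.

## References

1. N. Alon, M. Krivelevich and B. Sudakov, Turán numbers of bipartite graphs and related Ramsey-type questions, *Combin. Probab. Comput.* 12 (2003).
2. B. Bukh and M. Tait, Turán numbers of theta graphs, *Combin. Probab. Comput.* 29 (2020).
3. D. Conlon, Graphs with few paths of prescribed length between any two vertices, *Bull. Lond. Math. Soc.* 51 (2019).
4. D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, *Combinatorica* 41 (2021).
5. D. Conlon and J. Lee, On the extremal number of subdivisions, *Int. Math. Res. Not.* (2021).
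6. D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.
7. R. Diestel, *Graph Theory*, 5th edition, Springer, 2017.
8. Z. Dong, J. Gao and H. Liu, Bipartite Turán problems via graph gluing, arXiv:2501.12953.
9. R. J. Duffin, Topology of series-parallel networks, *J. Math. Anal. Appl.* 10 (1965).
10. P. Erdős and H. Sachs, Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl, *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* 12 (1963).
11. R. J. Faudree and M. Simonovits, On a class of degenerate extremal graph problems, *Combinatorica* 3 (1983).
12. O. Janzer, The extremal number of longer subdivisions, *Bull. Lond. Math. Soc.* 53 (2021).
13. O. Janzer, Rainbow Turán number of even cycles, repeated patterns and blow-ups of cycles, *Israel J. Math.* 253 (2023).
14. T. Jiang and R. Seiver, Turán numbers of subdivided graphs, *SIAM J. Discrete Math.* 26 (2012).
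15. J. Kim, J. Lee, H. Liu and T. Tran, Rainbow cycles in properly edge-colored graphs, *Combinatorica* 44 (2024).
16. X.-C. Liu and X. Yang, On Turán number of graphs with small minimum feedback vertex numbers, arXiv:2607.07157.
17. J. Nešetřil and P. Ossona de Mendez, A note on circular chromatic number of graphs with large girth and similar problems, *J. Graph Theory* 80 (2015).
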